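\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{oque}[thm]{Open Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ct}{^\complement}
\newcommand{\restric}{{\upharpoonright}}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{sp}

\begin{document}
\title{Packing and covering with arbitrary sets of ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
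\maketitle

\begin{abstract}
We prove the Packing/Covering Conjecture for any number of copies of any tame matroid of a locally finite graph. More generally, we prove a packing/covering theorem for the circles that use only ends from a prescribed set, which need not be Borel and need not even induce a matroid.
\end{abstract}

\section{Introduction}

In 1961, Tutte \cite{Tutte} and Nash-Williams \cite{NW} characterised the finite graphs with $r$ edge-disjoint spanning trees by a counting condition. For locally finite graphs this condition is no longer sufficient \cite{AT}. Working with the infinite matroids of Bruhn et al \cite{axioms}, Bowler and Carmesin \cite{BC:packing} proposed a structural replacement. Their \emph{Packing/Covering Conjecture} says that for any family $(M_j)$ of matroids on a set $E$ there is a partition $E=P\dot\cup C$ such that the restrictions $M_j\restric_P$ have disjoint spanning sets and $C$ is a union of sets $I_j$ independent in the contractions $M_j/P$. It is equivalent to the Matroid Intersection Conjecture, and it implies infinite versions of the base packing and base covering theorems.

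Jo\'o proved the conjecture for countable matroids that are direct sums of finitary and cofinitary ones \cite{Joo:NW,Joo:PC}. Recently a counterexample to the general statement was constructed, consisting of two direct sums of infinite uniform matroids \cite{OpenAI}. This leaves the question of what happens for the matroids of graphs, where the problem began.

\vspace{0.3cm}

Let $G$ be a connected locally finite graph, and let $|G|$ be its compactification by its ends. A \emph{$G$-matroid} is a tame matroid on $E(G)$ whose circuits are edge sets of circles in $|G|$ and whose cocircuits are bonds of $G$. The finite cycle matroid and the topological cycle matroid are the two extreme examples, and the others are in general neither finitary nor cofinitary. Given a set $\Psi$ of ends, a \emph{$\Psi$-circuit} is the edge set of a circle in $|G|$ all of whose ends lie in $\Psi$.

\begin{thm}[\cite{BC:ubiquity}]\label{ubiq}
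For every $G$-matroid there is a set $\Psi$ of ends such that its circuits are precisely the $\Psi$-circuits.
\end{thm}

Conversely, each Borel set $\Psi$ induces a $G$-matroid $M_\Psi(G)$, whereas for some other sets the $\Psi$-circuits do not form a matroid \cite{BC:determinacy}. Beyond the two extreme examples, the closest earlier result on packing and covering in $G$-matroids is the following, whose proof rests on Borel determinacy.

\begin{thm}[\cite{BC:intersection}]\label{adh2}
Let $G$ be a locally finite graph with a tree-decomposition of adhesion at most $2$ into finite parts, and let $\Psi_1$ and $\Psi_2$ be Borel sets of ends. Then the pair $(M_{\Psi_1}(G),M_{\Psi_2}(G))$ satisfies the Packing/Covering Conjecture.
\end{thm}

Our aim here is to settle the problem of packing and covering with the bases of a $G$-matroid, with no assumption on the graph and none on the set of ends. We say that a set $X$ of edges \emph{$\Psi$-spans} an edge $e$ if $e\in X$ or $X+e$ includes a $\Psi$-circuit through $e$.

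\begin{thm}\label{main_graph}
Let $G$ be a connected locally finite graph, let $\Psi$ be any set of ends of $G$, and let $r\geq 1$ be an integer. Then there is a partition $E(G)=P\dot\cup C$ such that
\begin{enumerate}[(i)]
\item $P$ has $r$ disjoint subsets each of which $\Psi$-spans every edge of $P$;
\item $C$ is a union of sets $I_1,\ldots,I_r$ such that, for each $j$, no $\Psi$-circuit included in $I_j\cup P$ meets $I_j$.
\end{enumerate}
\end{thm}

Together with Theorem~\ref{ubiq}, this gives the three conjectures of \cite{BC:packing} for copies of a $G$-matroid.

\begin{cor}\label{main_matroid}
Let $M$ be a $G$-matroid with ground set $E$, and let $r\geq 1$ be any cardinal. Then the family of $r$ copies of $M$ satisfies the Packing/Covering Conjecture. Moreover:
\begin{enumerate}[(i)]
\item $M$ has $r$ disjoint bases if and only if every contraction of $M$ that can be covered by $r$ independent sets has $r$ disjoint bases.
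\item $M$ can be covered by $r$ independent sets if and only if every restriction of $M$ that has $r$ disjoint bases can be covered by $r$ independent sets.
\end{enumerate}
\end{cor}

Let us say what the proof does and does not need. First, it does not need the $\Psi$-circuits to form a matroid, and it uses no determinacy. We call a set of edges \emph{small} if it accumulates only at ends in $\Psi$, and we show that small sets can take over the role that finite sets play for finitary matroids. This lets us find the desired packing in a minimal closed set of partial solutions, in the way that recurrent points are found in topological dynamics.

Second, it does not need a graph. Our most general result, Theorem~\ref{main}, is about finitely many closed subspaces, over finite fields, whose connectivity is finite across a common system of separations. It applies also to bonds, and to trees of finite matroids with overlaps of any size.

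On the other hand, we do need the same set $\Psi$ for all members of the family. Thus our results do not include the case $\Psi_1\neq\Psi_2$ of Theorem~\ref{adh2}, and we do not settle the conjecture for two different $G$-matroids.

\vspace{0.3cm}

The plan is as follows. In Section~\ref{prelims} we reduce the problem to finding what we call a stable assignment. Section~\ref{special} illustrates our method on finitary matroids, where the result is known; later sections do not depend on it. We develop the basic properties of small vectors in Section~\ref{small} and construct stable assignments in Section~\ref{limits}. The results on graphs are deduced in Section~\ref{graphs}, and those on trees of matroids in Section~\ref{trees}.

\section{Preliminaries}\label{prelims}

For graphs and their ends we follow \cite{Diestel}, and for matroids \cite{axioms}. All ground sets in this paper are countable.

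Since we shall deal with circuit systems that are not matroids, we phrase packing and covering in terms of spans. Let $\Scal$ be a set of subsets of $E$. The \emph{span} of $X\se E$ is
\[
\spn(X)=X\cup\{e\in E \mid e\in S\se X+e \text{ for some } S\in\Scal\}.
\]
We call $\Scal$ \emph{transitive} if $\spn(\spn(X))=\spn(X)$ for all $X$. The set of circuits of a matroid is transitive, and its span is the closure operator of that matroid.

Now let $\Scal_1,\ldots,\Scal_r$ be sets of subsets of $E$, with spans $\spn_1,\ldots,\spn_r$.

\begin{dfn}
A partition $E=P\dot\cup C$ is a \emph{packing/covering partition} if
\begin{itemize}
\item[(P)] there are disjoint sets $B_1,\ldots,B_r\se P$ with $P\se\spn_j(B_j)$ for each $j$;
\item[(C)] there are sets $I_1,\ldots,I_r$ with union $C$ such that, for each $j$, no $f\in I_j$ lies in $\spn_j((I_j\cup P)-f)$.
\end{itemize}
\end{dfn}

For matroids, the condition on $I_j$ says that it is independent in $M_j/P$. So these are exactly the partitions that the conjecture asks for.

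An \emph{assignment} is a tuple $X=(X_1,\ldots,X_r)$ of disjoint subsets of $E$. Elements lying in none of the $X_j$ are \emph{free}. We identify assignments with functions from $E$ to $\{0,\ldots,r\}$, so that they form a compact metrisable space under the product topology. An assignment $X'$ \emph{dominates} $X$ if $X_j\se\spn_j(X'_j)$ for each $j$. If the $\Scal_j$ are transitive, then this is equivalent to $\spn_j(X_j)\se\spn_j(X'_j)$ for each $j$, and so domination is a preorder.

We call $X$ \emph{stable} if, whenever $X'$ dominates $X$ and differs from it at only finitely many elements, we have $\spn_j(X'_j)=\spn_j(X_j)$ for each $j$. The next lemma is the usual exchange argument for matroid partition, going back to Edmonds \cite{Edmonds}. We give the proof to make clear that no bases are needed.

\begin{lem}\label{stable}
If $\Scal_1,\ldots,\Scal_r$ are transitive and there is a stable assignment, then there is a packing/covering partition.
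\end{lem}

\begin{proof}
Let $X$ be stable. We allow two kinds of steps on an assignment $Y$:
\begin{enumerate}[(a)]
\item add a free element to some $Y_j$;
\item remove from some $Y_j$ an element $f$ with $f\in\spn_j(Y_j-f)$, making it free.
\end{enumerate}
Let $\Ycal$ be the set of assignments that can be reached from $X$ in finitely many steps. Each step yields a dominating assignment, so by stability $\spn_j(Y_j)=\spn_j(X_j)$ for all $Y\in\Ycal$ and all $j$. Let $P$ be the set of elements that are free in some $Y\in\Ycal$, and let $C=E\sm P$. Because of steps of type (b), we have:
\begin{equation}\label{inP}
\text{if $Y\in\Ycal$ and $S\in\Scal_j$ and $S\se Y_j$, then $S\se P$.}
\end{equation}

Suppose that $e$ is free in $Y\in\Ycal$. Adding $e$ to $Y_j$ does not change the span of $Y_j$, so there is some $S\in\Scal_j$ with $e\in S\se Y_j+e$. Applying \eqref{inP} to the assignment obtained by this step gives $S\se P$. Thus
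\begin{equation}\label{free}
e\in\spn_j(Y_j\cap P).
\end{equation}
Similarly, if $f$ can be removed from $Y_j$ by a step of type (b), then \eqref{inP} shows that $f\in\spn_j((Y_j\cap P)-f)$. By transitivity, therefore, no step changes $\spn_j(Y_j\cap P)$. So by \eqref{free} the sets $B_j=X_j\cap P$ witness (P).

As all free elements of $X$ are in $P$, the sets $I_j=X_j\sm P$ have union $C$. Suppose that some $f\in I_j$ lies in $\spn_j((I_j\cup P)-f)$. Since $P\se\spn_j(B_j)$ and $f\notin B_j$, transitivity gives $f\in\spn_j(X_j-f)$. But then $f$ can be made free, contradicting $f\notin P$. So (C) holds as well.
\end{proof}

Our other tool is Birkhoff's construction of minimal sets in topological dynamics \cite{Birkhoff}, stated for preorders. Given a preorder $\leq$ on a topological space, we write $\up X$ for $\{X'\mid X\leq X'\}$. A set is \emph{up-closed} if it includes $\up X$ for each of its elements $X$.

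\begin{lem}\label{minimal}
Let $\leq$ be a preorder on a nonempty compact space such that the closure of each set $\up X$ is up-closed. Then there is a nonempty closed up-closed set $\Zcal$ such that $\up X$ is dense in $\Zcal$ for every $X\in\Zcal$.
\end{lem}

\begin{proof}
By compactness and Zorn's Lemma there is a minimal nonempty closed up-closed set $\Zcal$. For $X\in\Zcal$, the closure of $\up X$ is a nonempty closed up-closed subset of $\Zcal$, and so it equals $\Zcal$.
\end{proof}

\section{A short proof for finitary matroids}\label{special}

Before turning to ends, we show how the two lemmas above fit together by reproving a special case of a theorem of Jo\'o.

\begin{thm}[\cite{Joo:PC}]\label{finitary}
Any finitely many finitary matroids on a countable set have a packing/covering partition.
\end{thm}

\begin{proof}
Write $X\leq X'$ if $X'$ dominates $X$ and differs from it at only finitely many elements. We first check the hypothesis of Lemma~\ref{minimal}. Let $Y$ be in the closure of $\up X$, let $Y\leq Y'$, and let $D$ be the set of elements at which $Y$ and $Y'$ differ. Let $A$ be any finite set that includes $D$ and, for each $j$, a subset of $Y'_j$ spanning $Y_j\cap D$. There is some $H\geq X$ that agrees with $Y$ on $A$. Let $H'$ agree with $Y'$ on $D$ and with $H$ elsewhere. Then $H'$ agrees with $Y'$ on $A$, and hence $H'\geq H\geq X$. Since $A$ can be made to include any given finite set, $Y'$ is in the closure of $\up X$.

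Let $\Zcal$ be as in Lemma~\ref{minimal}, and let $R_j$ be the union of the sets $\spn_j(X_j)$ with $X\in\Zcal$. For $e\in R_j$, the set of those $X\in\Zcal$ with $e\in\spn_j(X_j)$ is open in $\Zcal$, as circuits are finite. It is also nonempty and up-closed, and so it is dense. By the Baire Category Theorem some $X\in\Zcal$ satisfies $\spn_j(X_j)=R_j$ for all $j$. This $X$ is stable, and Lemma~\ref{stable} completes the proof.
\end{proof}

The finiteness of circuits was used twice, and in the same way both times: if $Y$ is in the closure of $\up X$, then some element of $\up X$ agrees with $Y$ on any given circuit. For infinite circuits there is no obvious reason why this should hold. The next two sections show that for $\Psi$-circuits it does.

\section{Small vectors}\label{small}

Let $\hat E$ be a compact metrisable space that has a basis of clopen sets and includes the countable set $E$ as a set of isolated points. We call the points of $\hat E\sm E$ \emph{ends}, and fix any set $\Psi$ of ends. A \emph{side} is a subset of $E$ of the form $W\cap E$ with $W$ clopen in $\hat E$. A set $A\se E$ is \emph{small} if every end in its closure belongs to $\Psi$. Finite sets are small, as are subsets and finite unions of small sets.

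\begin{dfn}
A \emph{layering} for a small set $A$ is a partition $(U_m\mid m\in\Nbb)$ of $E$ into possibly empty sides such that
\begin{itemize}
\item[(L1)] each $A\cap U_m$ is finite;
\item[(L2)] any $B\se E$ for which all the sets $B\cap U_m$ are small is itself small.
\end{itemize}
\end{dfn}

\begin{lem}\label{layering}
Every small set has a layering.
\end{lem}

\begin{proof}
Let $A$ be small and let $K$ be the set of ends in its closure. Then $K$ is closed and $K\se\Psi$. Choose clopen sets $\hat E=W_0\supseteq W_1\supseteq\ldots$ with intersection $K$, and let $U_m=(W_m\sm W_{m+1})\cap E$. These sides partition $E$. The set $A\cap U_m$ has no accumulation point, so by compactness it is finite.

For (L2), let $\omega$ be an end in the closure of $B$. If $\omega\in K$ then $\omega\in\Psi$. Otherwise $\omega$ lies in one of the open sets $W_m\sm W_{m+1}$. Then it is in the closure of $B\cap U_m$, so again $\omega\in\Psi$.
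\end{proof}

Now let $k$ be a finite field and let $V$ be a subspace of $k^E$ that is closed in the product topology, and hence compact. For $v\in k^E$ and $U\se E$ we denote by $v\restric_U$ the element of $k^E$ that agrees with $v$ on $U$ and is zero elsewhere. We set
\[
N_U=\{v\in V\mid v\restric_U\in V\}.
\]
This is a closed subspace of $V$, and $N_U=N_{E\sm U}$.

\begin{dfn}
We say that $V$ has \emph{finite adhesion} if $V/N_U$ is finite for every side $U$. The \emph{type} of a vector $v\in V$ at $U$ is the coset $v+N_U$.
\end{dfn}

For the rest of this section we assume that $V$ has finite adhesion. The finitely many types at a side $U$ are closed and partition $V$, so they are open in $V$. Thus along any convergent sequence in $V$, the type at $U$ is eventually that of the limit.

Types record all that one side can see of the other, much as the values on dummy edges do when matroids are glued along a tree \cite{BC:determinacy,BC:trees}. In particular, we can replace parts of a vector in infinitely many sides at once.

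\begin{lem}\label{glue}
Let $(U_m\mid m\in\Nbb)$ be a partition of $E$ into sides and let $u\in V$. For each $m$, let $w_m\in V$ have the same type at $U_m$ as $u$. Then the vector that agrees with $w_m$ on $U_m$ for every $m$ lies in $V$.
\end{lem}

\begin{proof}
It is the limit of the vectors $u+\sum_{m\leq n}(w_m-u)\restric_{U_m}$, all of which lie in the closed space $V$.
\end{proof}

A vector is \emph{small} if its support is. Let $\Scal(V)$ be the set of supports of small vectors in $V$, and let $\spn$ be its span. For $e\notin X$, a \emph{witness} for $e\in\spn(X)$ is a small $v\in V$ with $e\in\supp(v)\se X+e$. For $X\se E$ and a side $U$, let
\[
\tau(X,U)=\{v+N_U\mid v\in V,\text{ and }\supp(v)\cap U\text{ is a small subset of }X\}.
\]
This is a finite set of types, and it depends only on $X\cap U$.

Infinitely many witnesses need not have a small union. The next lemma says that we can arrange for this if the elements they witness form a small set.

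\begin{lem}\label{witness}
If $A$ is small and $A\se\spn(X)$, then $A\se\spn(B)$ for some small $B\se X$.
\end{lem}

\begin{proof}
Let $(U_m)$ be a layering for $A$, and fix a witness $v_e$ for each $e\in A\sm X$. For each $m$ we choose a small set $B_m\se X\cap U_m$ such that
\begin{itemize}
\item $\tau(B_m,U_m)=\tau(X,U_m)$;
\item $B_m$ includes $A\cap X\cap U_m$;
\item $B_m$ includes $(\supp(v_e)\cap U_m)-e$ for each $e\in(A\cap U_m)\sm X$.
\end{itemize}
This is possible because, by (L1) and the finiteness of $\tau(X,U_m)$, we only have to include finitely many small sets. The union $B$ of the $B_m$ is small by (L2).

Let $e\in(A\cap U_m)\sm X$. For $l\neq m$, the type of $v_e$ at $U_l$ lies in $\tau(X,U_l)$. So there is some $w_l\in V$ of that type with $\supp(w_l)\cap U_l\se B_l$. Let $w_m=v_e$. Applying Lemma~\ref{glue} with $u=v_e$ gives a witness for $e\in\spn(B)$.
\end{proof}

\begin{lem}\label{transitive}
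The set $\Scal(V)$ is transitive.
\end{lem}

\begin{proof}
Suppose for a contradiction that $e\in\spn(\spn(X))\sm\spn(X)$. Let $v$ be a witness for $e\in\spn(\spn(X))$ and let $A=\supp(v)-e$. By Lemma~\ref{witness} there is a small $B\se X$ with $A\se\spn(B)$. Enumerate $A\sm B$ as $f_1,f_2,\ldots$, and for each $i$ let $u_i$ be a witness for $f_i\in\spn(B)$ with $u_i(f_i)=1$. The vector
\[
v_n=v-\sum_{i\leq n}v(f_i)u_i
\]
lies in $V$, agrees with $v$ at $e$, vanishes at $f_1,\ldots,f_n$, and has support included in $(A\cup B)+e$. Let $v'$ be the last of the $v_n$ if there are only finitely many, and the limit of a convergent subsequence otherwise. Then $v'\in V$ and $e\in\supp(v')\se B+e$. So $v'$ is a witness for $e\in\spn(X)$, a contradiction.
\end{proof}

\section{Limits of assignments}\label{limits}

We keep $\hat E$ and $\Psi$ fixed. Our goal in this section is the following general form of our result.

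\begin{thm}\label{main}
For $j=1,\ldots,r$, let $k_j$ be a finite field and let $V_j$ be a closed subspace of $k_j^E$ of finite adhesion. Then $\Scal(V_1),\ldots,\Scal(V_r)$ have a packing/covering partition.
\end{thm}

We write $\spn_j$ and $\tau_j$ for the operators belonging to $V_j$. For assignments $X$ and $X'$, we write $X\leq X'$ if $X'$ dominates $X$ and the set of elements at which they differ is small. By Lemma~\ref{transitive} this is a preorder. The heart of the proof is that approximation on finite sets can be upgraded to agreement on small sets.

\begin{lem}\label{key}
Let $Y$ be in the closure of $\up X$ and let $A$ be small. Then there is some $H\geq X$ that agrees with $Y$ on $A$.
\end{lem}

\begin{proof}
Let $(U_m)$ be a layering for $A$, and let $(X^n\mid n\in\Nbb)$ be a sequence in $\up X$ converging to $Y$. For each $m$, the set $A\cap U_m$ is finite and there are only finitely many types at $U_m$. So after passing to a diagonal subsequence we may assume that for all $n\geq m$ and all $j$:
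\begin{enumerate}[(1)]
\item $X^n$ agrees with $Y$ on $A\cap U_m$;
\item $\tau_j(X^n_j,U_m)=\tau_j(X^m_j,U_m)$;
\item $\tau_j(X^n_j,E\sm U_m)=\tau_j(X^m_j,E\sm U_m)$.
\end{enumerate}
Let $H$ be the assignment that agrees with $X^m$ on $U_m$ for each $m$. By (1) it agrees with $Y$ on $A$. Within each $U_m$ it differs from $X$ only on a small set, so by (L2) it differs from $X$ only on a small set altogether.

It remains to show that $H$ dominates $X$. So let $e\in X_j\sm H_j$, and let $m$ be such that $e\in U_m$. Then $e\notin X^m_j$. As $X^m$ dominates $X$, there is a witness $v$ for $e\in\spn_j(X^m_j)$. Let $t$ be its type at $U_m$, which is also its type at $E\sm U_m$. Since $e\in U_m$, we have $t\in\tau_j(X^m_j,E\sm U_m)$. So by (3), for each $n\geq m$ there is some $v^n\in V_j$ of type $t$ at $U_m$ such that $\supp(v^n)\sm U_m$ is a small subset of $X^n_j$.

Let $u\in V_j$ be the limit of a convergent subsequence of $(v^n)$. Then $u$ has type $t$ at $U_m$. Now consider any $l\neq m$. For all $n\geq\max(l,m)$, the type of $v^n$ at $U_l$ lies in $\tau_j(X^n_j,U_l)$, and by (2) we have
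\[
\tau_j(X^n_j,U_l)=\tau_j(X^l_j,U_l)=\tau_j(H_j,U_l).
\]
So the type of $u$ at $U_l$ lies in $\tau_j(H_j,U_l)$ too. That is, there is some $w_l\in V_j$ of the same type at $U_l$ as $u$ such that $\supp(w_l)\cap U_l$ is a small subset of $H_j$. Finally, let $w_m=v$, and note that $\supp(v)\cap U_m$ is a small subset of $H_j+e$ containing $e$.

By Lemma~\ref{glue}, the vector $w$ that agrees with $w_l$ on $U_l$ for every $l\in\Nbb$ lies in $V_j$. It is small by (L2), and $e\in\supp(w)\se H_j+e$. Thus $e\in\spn_j(H_j)$, as required.
\end{proof}

\begin{rem}
The set $A$ to which we apply this lemma will contain witnesses for some of the $V_j$, while the vector $w$ built in its proof may belong to any other $V_j$. Since $w$ may accumulate wherever $A$ does, this is the point at which we need a single set $\Psi$ for the whole family.
\end{rem}

\begin{lem}\label{upclosed}
For every assignment $X$, the closure of $\up X$ is up-closed.
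\end{lem}

\begin{proof}
Let $Y$ be in the closure of $\up X$, let $Y\leq Y'$, and let $F\se E$ be finite. We must find an element of $\up X$ that agrees with $Y'$ on $F$.

Let $D$ be the small set of elements at which $Y$ and $Y'$ differ. By Lemma~\ref{witness}, for each $j$ there is a small set $B_j\se Y'_j$ with $Y_j\cap D\se\spn_j(B_j)$. The set $A=F\cup D\cup B_1\cup\ldots\cup B_r$ is small, so by Lemma~\ref{key} some $H\geq X$ agrees with $Y$ on $A$. Let $H'$ agree with $Y'$ on $D$ and with $H$ elsewhere. Then $H'$ agrees with $Y'$ on the whole of $A$. In particular $B_j\se H'_j$, and so
\[
H_j\sm H'_j\se Y_j\cap D\se\spn_j(H'_j)
\]
for each $j$. Hence $H'\geq H\geq X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{stable} and~\ref{transitive} it suffices to find a stable assignment. By Lemmas~\ref{minimal} and~\ref{upclosed} there is a nonempty closed up-closed set $\Zcal$ of assignments in which $\up X$ is dense for each $X\in\Zcal$. Let $R_j$ be the union of the sets $\spn_j(X_j)$ with $X\in\Zcal$.

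We may assume that $E$ is nonempty. Let $((j_n,e_n)\mid n\in\Nbb)$ be a sequence in which each element of $\{1,\ldots,r\}\times E$ appears. We shall recursively build assignments $X^n\in\Zcal$ and small sets $A_0\se A_1\se\ldots$ such that
\begin{itemize}
\item $X^{n+1}$ agrees with $X^n$ on $A_n$;
\item $e_n\in A_{n+1}$;
\item if $e_n\in R_{j_n}$, then $e_n\in\spn_{j_n}(X^{n+1}_{j_n}\cap A_{n+1})$.
\end{itemize}
We begin with any $X^0\in\Zcal$ and $A_0=\emptyset$. Given $X^n$ and $A_n$, write $j=j_n$ and $e=e_n$. If $e\notin R_j$, let $X^{n+1}=X^n$ and $A_{n+1}=A_n+e$. Otherwise pick $Y\in\Zcal$ with $e\in\spn_j(Y_j)$. As $X^n$ is in the closure of $\up Y$, Lemma~\ref{key} gives some $X^{n+1}\geq Y$ that agrees with $X^n$ on $A_n$. Then $X^{n+1}\in\Zcal$ and $e\in\spn_j(X^{n+1}_j)$. We obtain $A_{n+1}$ by adding to $A_n$ the element $e$ and, if $e\notin X^{n+1}_j$, the support of a witness.

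The sets $A_n$ have union $E$, so the $X^n$ converge to an assignment $X$ that agrees with $X^n$ on $A_n$ for each $n$. Since $\Zcal$ is closed we have $X\in\Zcal$, and by construction $\spn_j(X_j)=R_j$ for each $j$. Any assignment $X'$ that dominates $X$ and differs from it at only finitely many elements lies in $\Zcal$, and so it satisfies $\spn_j(X'_j)=R_j$ as well. Thus $X$ is stable.
\end{proof}

\section{Locally finite graphs}\label{graphs}

Let $G$ be a connected locally finite graph with edge set $E$. We take $\hat E$ to be the subspace of $|G|$ consisting of the ends of $G$ and the midpoints of the edges, identifying each edge with its midpoint. This space is compact and metrisable. An end $\omega$ has a neighbourhood basis of clopen sets, one for each finite set $S$ of vertices: take the component of $G-S$ in which $\omega$ lives, with all edges incident with it and all ends living in it.

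We identify sets of edges with vectors in $\Fbb_2^E$, and write $\delta(Z)$ for the cut between a set $Z$ of vertices and its complement. Let $V_{\mathrm{cyc}}$ be the space of edge sets that meet every finite cut evenly, and let $V_{\mathrm{cut}}$ be the space of all cuts. The cuts are the edge sets that meet every finite cycle evenly, so both spaces are closed. We shall use the following description of the first of them.

\begin{thm}[Diestel and K\"uhn \cite{DK}]\label{DK}
The elements of $V_{\mathrm{cyc}}$ are precisely the disjoint unions of edge sets of circles in $|G|$.
\end{thm}

\begin{lem}\label{adhesion}
Both $V_{\mathrm{cyc}}$ and $V_{\mathrm{cut}}$ have finite adhesion.
\end{lem}

\begin{proof}
Let $U$ be a side, and let $S$ be the set of vertices incident with an edge in $U$ and with an edge outside $U$. If $S$ were infinite, it would accumulate at an end, which would lie in the closures of both $U$ and $E\sm U$. So $S$ is finite. For a set $Z$ of vertices, let $Z_U$ be the set of vertices in $Z$ all of whose incident edges are in $U$. Then over $\Fbb_2$ we have
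\begin{equation}\label{cutsum}
\delta(Z)\cap U=\delta(Z_U)+\sum_{s\in Z\cap S}(\delta(\{s\})\cap U).
\end{equation}

Let $v\in V_{\mathrm{cyc}}$ be such that $v\cap U$ has even degree at every vertex of $S$. If $\delta(Z)$ is finite then by \eqref{cutsum} so is $\delta(Z_U)$, and $v$ meets each term on the right of \eqref{cutsum} evenly. So $v\cap U$ meets every finite cut evenly, that is, $v\in N_U$. Thus $N_U$ has codimension at most $|S|$ in $V_{\mathrm{cyc}}$.

For $V_{\mathrm{cut}}$, equation \eqref{cutsum} shows that $\delta(Z)\in N_U$ whenever $Z$ avoids $S$. So again the codimension is at most $|S|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_graph}]
A circle in $|G|$ is the closure of the union of its edges, so its edge set is small if and only if it is a $\Psi$-circuit. By Theorem~\ref{DK}, it follows that $e$ lies in the span of $X$ with respect to $\Scal(V_{\mathrm{cyc}})$ if and only if $X$ $\Psi$-spans $e$. Now apply Theorem~\ref{main} with $V_1=\ldots=V_r=V_{\mathrm{cyc}}$, as we may by Lemma~\ref{adhesion}.
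\end{proof}

\begin{proof}[Proof of Corollary~\ref{main_matroid}]
For finite $r$, the partition $E=P\dot\cup C$ is given by Theorems~\ref{ubiq} and~\ref{main_graph}. For infinite $r$ we let $P$ be the set of loops and cover the countable set $C$ by singletons.

The forward implications of (i) and (ii) hold because disjoint spanning sets restrict to disjoint spanning sets of any contraction, and independent sets restrict to independent sets of any restriction. If the condition in (i) holds, then $M/P$ has $r$ disjoint bases. Combining them with $r$ disjoint bases of $M\restric_P$ gives $r$ disjoint bases of $M$. If the condition in (ii) holds, then $P$ is covered by $r$ independent sets. Combining them with $r$ independent sets of $M/P$ that cover $C$ gives $r$ independent sets of $M$ that cover $E$.
\end{proof}

We may also mix the two spaces. A \emph{$\Psi$-bond} is a bond that has only ends from $\Psi$ in its closure. We say that $\Psi$ \emph{induces a matroid} $M_\Psi(G)$ if the $\Psi$-circuits and the $\Psi\ct$-bonds are the circuits and cocircuits of a matroid.

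\begin{cor}
If both $\Psi$ and $\Psi\ct$ induce matroids, then $M_\Psi(G)$ and $M_{\Psi\ct}(G)$ satisfy the Matroid Intersection Conjecture.
\end{cor}

\begin{proof}
Two matroids $M$ and $N$ satisfy that conjecture if and only if $M$ and $N^*$ have a packing/covering partition \cite{BC:packing}. The circuits of $M_{\Psi\ct}(G)^*$ are the $\Psi$-bonds. As every cut is a disjoint union of bonds, they give the same span as $\Scal(V_{\mathrm{cut}})$. So we may apply Theorem~\ref{main} to $V_{\mathrm{cyc}}$ and $V_{\mathrm{cut}}$.
\end{proof}

\section{Trees of finite matroids}\label{trees}

Finally, we apply Theorem~\ref{main} to the gluing construction of Bowler and Carmesin \cite{BC:determinacy,BC:trees}, of which we recall the part that we need. Let $T$ be a locally finite tree. A \emph{tree of finite presentations} $\Tcal$ over a field $k$ assigns to each node $t$ of $T$ a finite set $E(t)$ and a subspace $V(t)$ of $k^{E(t)}$, where the sets at distinct nonadjacent nodes are disjoint. Elements lying in two of the sets $E(t)$ are \emph{dummy edges}, and the remaining elements form the \emph{ground set} $E$.

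A \emph{pre-vector} consists of a subtree $S$ of $T$ and vectors $v(t)\in V(t)$ for $t\in S$, subject to the following condition for each $t\in S$ and each neighbour $t'$ of $t$. If $t'\in S$ then $v(t)$ and $v(t')$ have the same nonzero restriction to $E(t)\cap E(t')$, and otherwise $v(t)$ vanishes there. A pre-vector determines an element of $k^E$, which is zero at the elements belonging to nodes outside $S$. For a set $\Psi$ of ends of $T$, the \emph{$\Psi$-vectors} are the finite linear combinations of those elements of $k^E$ that come from pre-vectors whose subtree has all its ends in $\Psi$.

Let $\Scal(\Tcal,\Psi)$ be the set of supports of $\Psi$-vectors. Whenever the construction presents a matroid, as it does for Borel $\Psi$ by \cite{BC:trees}, the span of $\Scal(\Tcal,\Psi)$ is the closure operator of that matroid.

\begin{thm}\label{main_trees}
Let $\Tcal_1,\ldots,\Tcal_r$ be trees of finite presentations over finite fields, with a common locally finite tree $T$ and a common ground set $E$, such that each element of $E$ lies at the same node in all of them. Then for every set $\Psi$ of ends of $T$, the systems $\Scal(\Tcal_j,\Psi)$ have a packing/covering partition.
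\end{thm}

\begin{proof}
Let $k_j$, $E_j(t)$ and $V_j(t)$ be the data of $\Tcal_j$, and let $D_j$ be its set of dummy edges. We may assume that the $D_j$ are disjoint. Let $F=E\cup D_1\cup\ldots\cup D_r$, and place each element of $F$ at a node at which it occurs. We obtain a space $\hat F$ as in Section~\ref{small} by adding the ends of $T$ to $F$. Here a basic neighbourhood of an end is given by a component of $T$ minus a finite set in which this end lives, and it consists of the ends of that component and the elements placed in it. Let
\[
V_j=\{v\in k_j^F\mid \text{for every node $t$, the restriction of $v$ to $E_j(t)$ lies in $V_j(t)$}\}.
\]
This space is closed. If $U$ is a side, then by compactness only finitely many of the sets $E_j(t)$ meet both $U$ and $F\sm U$. Every vector of $V_j$ that vanishes on these finitely many finite sets lies in $N_U$. So $V_j$ has finite adhesion.

We claim that for $X\se E$, the span of $X$ with respect to $\Scal(\Tcal_j,\Psi)$ is $\spn_j(X\cup D_j)\cap E$. Each pre-vector whose subtree has all its ends in $\Psi$ extends by zeros to a small vector of $V_j$, which gives one inclusion. For the other, let $e\in E\sm X$ and let $v$ be a witness for $e\in\spn_j(X\cup D_j)$. Consider those edges $tt'$ of $T$ for which $v$ does not vanish on $E_j(t)\cap E_j(t')$. Let $S$ be the component containing the node of $e$ in the spanning forest formed by these edges. The restrictions of $v$ to the sets $E_j(t)$ with $t\in S$ form a pre-vector. Each end of $S$ is in the closure of $\supp(v)$, and so lies in $\Psi$. The resulting $\Psi$-vector has support that contains $e$ and is included in $X+e$, which proves the claim.

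By Theorem~\ref{main} there is a packing/covering partition $F=P\dot\cup C$ for the $\Scal(V_j)$, witnessed by sets $B_j$ and $I_j$. For $l\neq j$, the coordinates in $D_l$ are unconstrained in $V_j$. This has two consequences. First, they can be set to zero in any witness for an element of $E$, so $P\cap E\se\spn_j((B_j\cap E)\cup D_j)$. Second, $D_l\se\spn_j(\emptyset)$, so $I_j$ avoids $D_l$. As the sets $I_j$ cover $C$, it follows that $D_j\se I_j\cup P$ for each $j$. Hence no $f\in I_j\cap E$ lies in
\[
\spn_j\bigl((((I_j\cup P)\cap E)-f)\cup D_j\bigr).
\]
By the claim, the sets $B_j\cap E$ and $I_j\cap E$ witness that $(P\cap E)\dot\cup(C\cap E)$ is a packing/covering partition for the systems $\Scal(\Tcal_j,\Psi)$.
\end{proof}

We close with the natural common strengthening of Theorem~\ref{adh2} and the Borel case of our results, to which Lemma~\ref{key} does not apply.

\begin{oque}
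Do $M_{\Psi_1}(G)$ and $M_{\Psi_2}(G)$ have a packing/covering partition for every locally finite graph $G$ and any two Borel sets $\Psi_1$ and $\Psi_2$ of ends?
\end{oque}

\end{document}
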